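\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\B}{{\cal B}}
\newcommand{\M}{{\cal M}}
\newcommand{\U}{{\cal U}}

\begin{document}

\begin{center}
{\bf\LARGE A smooth path from magnetic $\rho$ mesons\\[2mm]
to softly broken supersymmetric QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The identification of vector mesons with Seiberg dual gauge bosons rests on
the conjecture that auxiliary quark flavors and superpartners can be removed
without a phase transition. We show that in the original model a transition
is unavoidable, and we construct a model in which the auxiliary fields
decouple smoothly. For every $2\le N_f<N_c$, including three colors and two
flavors, an explicit path leads from a hidden local symmetry with
arbitrarily weak magnetic coupling to softly broken $SU(N_c)$ supersymmetric
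QCD with $N_f$ flavors. Along the whole path the ground state has the
symmetry breaking pattern of QCD, and only the pions are massless. The
decoupling of the superpartners remains a conjecture.
\end{abstract}

\section{Introduction}

When an ${\cal N}=1$ gauge theory has an infrared-free Seiberg
dual~\cite{Seiberg}, its spectrum contains light composite gauge bosons.
Kitano proposed that the vector mesons of QCD are of this
kind~\cite{Talk,Kitano}. The proposal requires a path without phase
transitions from the weakly coupled magnetic theory to QCD. Two sets of
fields must be removed on the way: the regulator quarks, which make the
duality available, and the superpartners. Both steps were conjectural.

In this article we carry out the first step. We show that it fails in the
original model, and then obtain the following result for a modified one.

\begin{quote}
{\it For every $2\le N_f<N_c$ there is a continuous path of couplings with
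these properties.

(a) At every point the ground state breaks
$SU(N_f)_L\times SU(N_f)_R\times U(1)_B$ to $SU(N_f)_V\times U(1)_B$. It is
unique up to this symmetry, and the pions are the only massless particles.

(b) At the start, the $\rho$ mesons are the gauge bosons of a color-flavor
locked magnetic $SU(N_f)$, whose coupling can be made arbitrarily small.

(c) At the end, the regulators have decoupled. What remains is $SU(N_c)$
supersymmetric QCD with $N_f$ massless flavors, a positive squark mass
squared and a gaugino mass.}
\end{quote}

The model is an effective theory, and ``ground state'' refers to field
values below its cutoff $M_*$. The non-perturbative input consists of the
following standard results.
\begin{itemize}
\item[(I)] $SU(N)$ with $N+n$ flavors is dual to $SU(n)$ with $N+n$ flavors
and singlet mesons. Baryons map to the baryons made of the complementary
flavors. The dual is infrared free for $N>2n$~\cite{Seiberg}.
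\item[(II)] For $SU(N)$ with $N$ flavors the massless particles are the
moduli of the smooth space
$\det\M-\B\bar\B=\Lambda^{2N}$~\cite{Seiberg94}. Sources for $\M$, $\B$ and
$\bar\B$ enter the superpotential linearly, and holomorphic scale matching
is exact~\cite{ILS}. With fewer flavors one has the Affleck--Dine--Seiberg
superpotential~\cite{ADS}, and with none the theory is gapped.
\item[(III)] In a holomorphic family of supersymmetric vacua, additional
massless particles appear only in complex codimension one or
higher~\cite{IS,CSW}.
\end{itemize}

\section{Evading the Higgs--Coulomb transition}

Aharony {\it et al.}\ found a QCD-like vacuum in softly broken
supersymmetric QCD with $N_f<N_c$~\cite{ASPY}, and Murayama found one with
anomaly mediation~\cite{Murayama}. These have no magnetic gauge bosons, and
their vector mesons are Higgsed gluons~\cite{KMN}. The magnetic gauge group
has been interpreted as a hidden local symmetry~\cite{Bando} in
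Refs.~\cite{HY,Komargodski,AB}, for symmetry breaking patterns other than
that of QCD. In the free magnetic range, small squark masses break a
vector-like symmetry~\cite{AHR}, which QCD does not do~\cite{VW}.

Kitano avoided the last problem by adding $N_c$ massive flavors
$Q',\bar Q'$ and gauging their baryon number $U(1)_{B'}$. He found a local
minimum in which the dual squarks take the values $q=\bar q\propto{\bf 1}$.
The analysis is parametrically controlled for $2\le N_f\le N_c/2$, which
excludes three colors. Kitano and Yokoi later obtained a continuous
interpolation in an ${\cal N}=2$ quiver, which has no chiral
symmetry~\cite{KY}. A related scenario for QCD on a circle was conjectured
in Ref.~\cite{KKYY}.

The vacuum of Refs.~\cite{Talk,Kitano} is in fact separated from the QCD
limit of that model. By (I), $\det q$ is the operator $\det Q'$, which has
$U(1)_{B'}$ charge $N_c$. The condensate that gives the $\rho$ its mass
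therefore Higgses $U(1)_{B'}$, and the 't~Hooft loops of this group obey an
area law. In the QCD limit the charged fields are heavy and do not condense.
The $U(1)_{B'}$ photon is then massless and the loops obey a perimeter law.
There are no $U(1)_{B'}$ monopoles, so these loops are order parameters for
an exact one-form symmetry~\cite{GKSW}. Every path between the two regimes
thus crosses a phase transition. If $U(1)_{B'}$ is left global, the same
conclusion follows from the local order parameter $\det Q'$.

We must therefore provide a source for $\det Q'$. (Explicit breaking of
$U(1)_{B'}$ is mentioned in Ref.~\cite{Talk}, but not analyzed.) We also
want the vacuum to exist with unbroken supersymmetry, so that it can be
followed through strong coupling. Set
\begin{equation}
n=N_f,\qquad \nu=N_c-n,\qquad k=\max(0,\,2n+1-N_c),\qquad N=N_c+k .
\end{equation}
The gauge group is $SU(N)\times U(1)_{B'}$, and the fields are given in
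Table~\ref{tab}. There are $N+n$ flavors and $N>2n$. For two-flavor QCD with
three colors, this is $SU(5)$ with seven flavors.

\begin{table}[t]
\small
\renewcommand{\arraystretch}{1.25}
\begin{center}
\begin{tabular}{cccccc}
 & $SU(N)$ & $U(1)_{B'}$ & $SU(n)_L$ & $SU(n)_R$ & $U(1)_B$\\ \hline
$Q$ & $N$ & 0 & $n$ & 1 & 1\\
$\bar Q$ & $\overline N$ & 0 & 1 & $\overline n$ & $-1$\\ \hline
$Q',\bar Q'$ ($N_c$ flavors) & $N,\overline N$ & $\pm1$ & 1 & 1 & 0\\
$P,\bar P$ ($k$ flavors) & $N,\overline N$ & 0 & 1 & 1 & 0\\
$\Sigma$ & 1 & 0 & $\overline n$ & $n$ & 0\\
$H$ & 1 & 0 & $n$ & $\overline n$ & 0\\
$\chi,\bar\chi$ & 1 & $\mp N_c$ & 1 & 1 & 0\\
$T$ & 1 & 0 & 1 & 1 & 0
\end{tabular}
\caption{The quarks and the regulators. Each singlet $\xi^{ij}$ in
Eq.~\eqref{W} has quantum numbers opposite to those of $\M_{ij}$.}
\label{tab}
\end{center}
\end{table}

Let $\M$ be the full meson matrix, with blocks $\Phi=Q\bar Q$ and
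$Y=Q'\bar Q'$. Let $\B=Q'^{N_c}P^k$ and $\bar\B=\bar Q'^{N_c}\bar P^k$. We
take
\begin{align}
W={}& m\,\tr Y+\beta(\chi\B-\bar\chi\bar\B)
 +\tr\Sigma(\lambda\Phi-\mu H)+\kappa\det H \nonumber\\
&+\lambda' T(\chi\bar\chi-w^2)
 +\lambda'\,{\sum}'\,\xi^{ij}(\M_{ij}-p\,\delta_{ij}),
\label{W}
\end{align}
where the primed sum runs over the entries containing $P$ or $\bar P$. The
singlets are canonically normalized. The couplings $\lambda$, $\lambda'$ and
the $U(1)_{B'}$ coupling $e$ are small.

The $\beta$ term is the required source. The fields $\Sigma$ and $H$
generate a superpotential proportional to $\det\Phi$, which stops the
runaway and preserves chiral symmetry. The last term Higgses $SU(N)$ to
$SU(N_c)$ when $p$ is large. These devices are separately familiar; see
Ref.~\cite{ADJK} for baryon deformations, Ref.~\cite{GK} for meson
interactions generated by singlets, and Refs.~\cite{Seiberg,Strassler} for
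flows between dual pairs.

\section{The exact vacuum}

We find all supersymmetric vacua with $\det H\ne0$. All couplings are
non-zero, except possibly $\beta$.

The $H$ equation is $\mu\Sigma=\kappa(\det H)H^{-1}$. Hence $\Sigma$ is
invertible and $Q$ can be integrated out. This leaves $SU(N)$ with $N$
flavors and instanton factor $\Omega\det(\lambda\Sigma)$, where
$\Omega=\Lambda^{2N-n}$ and $\Lambda$ is the original dynamical scale. It
also gives the multipliers of $Q\bar P$ and $P\bar Q$ a mass matrix
proportional to $p\,\Sigma^{-1}$. The other $\xi^{ij}$ and $T$ impose their
constraints and become massive together with the constrained fields.

We use the complexified $U(1)_{B'}$ to set $\chi=\bar\chi=w$, and write
$b=\beta w$. By (II),
\begin{align}
W_{\rm eff}={}&m\,\tr Y+b(\B-\bar\B)-\mu\,\tr\Sigma H+\kappa\det H
\nonumber\\
&+X\left[\Omega\det(\lambda\Sigma)+\B\bar\B-p^k\det Y\right],
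\label{Weff}
\end{align}
with a Lagrange multiplier $X$.

The $Y$ equation says that $Xp^k$ times the cofactor matrix of $Y$ equals
$m{\bf 1}$. Together with the baryon equations it gives
\begin{equation}
Y=y{\bf 1},\qquad X=\frac{m}{p^ky^{N_c-1}},\qquad \B=-\bar\B=\frac bX .
\label{YB}
\end{equation}
For $b=0$ there is no baryon condensate, in accord with the previous
section. Define
\begin{equation}
S=\kappa\det H,\qquad
u=\frac{\B^2}{p^ky^{N_c}}=\frac{b^2p^ky^{N_c-2}}{m^2}.
\end{equation}
The $H$, $\Sigma$ and $X$ equations become
\begin{equation}
\mu\Sigma H=S\,{\bf 1},\qquad S=X\Omega\det(\lambda\Sigma),\qquad
\Omega\det(\lambda\Sigma)=p^ky^{N_c}(1+u).
\label{three}
\end{equation}
The first of these gives $\det(\lambda\Sigma)=cS^{n-1}$, with
$c=\kappa(\lambda/\mu)^n$. The other two are then equivalent to
\begin{equation}
S=my+\frac{b^2}{m}\,p^ky^{N_c-1},\qquad
p^ky^{N_c-1}=c\,\Omega\, m\,S^{n-2}.
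\label{vac}
\end{equation}
We need three consequences of these equations.

First, {\it $\det H$ labels the branch of vacua}. Given $S$, the second
equation fixes $y^{N_c-1}$, and the first then fixes $y$ itself.
Equation~\eqref{YB} fixes the other singlets. Each branch is the manifold
$\det H={\rm const}$, a copy of $SL(n,\mathbb C)$. At $H\propto{\bf 1}$ the
symmetry breaking pattern is that of QCD. The vector-like global symmetries
of the regulators are unbroken.

Second, we can count the massless fields. Every elimination above is
invertible near the solution, so it also applies to the linearized
equations. The kernel of the Hessian of $W_{\rm eff}$ therefore consists of
the variations $(dH,dy)$ that preserve Eq.~\eqref{vac}:
\begin{equation}
(1+u)\,d\ln S=[1+(N_c-1)u]\,d\ln y,\qquad
(n-2)\,d\ln S=(N_c-1)\,d\ln y .
\end{equation}
The determinant of this system is, up to sign,
\begin{equation}
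\Delta=\nu+1-(n-3)(N_c-1)\,u .
\label{Delta}
\end{equation}
{\it For $\Delta\neq0$, the only massless fields in $W_{\rm eff}$ are the
$n^2-1$ pion supermultiplets.} For $n=2,3$ this holds for all $u\ge0$. For
$n\ge4$ there is a single zero, $u=u_*$.

Third, we may choose the vacuum and solve for the couplings. The
configuration with $H=h{\bf 1}$, $\Sigma=s{\bf 1}$ and given $S$, $y$, $u$
is a solution when
\begin{equation}
\begin{gathered}
\kappa=\frac{S}{h^n},\qquad \mu=\frac{S}{sh},\qquad m=\frac{S}{y(1+u)},\\
b=m\sqrt{\frac{u}{p^ky^{N_c-2}}},\qquad
\Omega=\frac{p^ky^{N_c}(1+u)}{(\lambda s)^n}.
\end{gathered}
\label{param}
\end{equation}
The first four couplings are proportional to $S$, while $\Omega$ is
independent of it. For small $S$, both $\beta$ and $\kappa$ are thus as
small as we like in units of the cutoff.

\section{Hidden Local Symmetry}

The path starts at
\begin{equation}
y=p=\Lambda v,\qquad \lambda s=\frac{v^2}{\Lambda},\qquad
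h,\,w\ll v\ll\lambda\Lambda ,
\label{start}
\end{equation}
with $S$ small and positive. Equation~\eqref{param} gives $u=u_0$, where
\begin{equation}
1+u_0=(\Lambda/v)^{N-2n}\gg1 .
\end{equation}

All scales are far below $\Lambda$, so we can use the magnetic $SU(n)$
theory. Denote the duals of $Q,Q',P$ by $q,q',q''$. They couple to the
mesons through the usual cubic superpotential with coefficient $-1/\Lambda$.
With a suitable choice of phases,
\begin{equation}
\B=\Lambda^{N-n}\det q,\qquad \bar\B=-\Lambda^{N-n}\det\bar q .
\end{equation}
The $\Phi$ equation gives $q\bar q=\lambda\Lambda\Sigma=v^2{\bf 1}$.
Equations~\eqref{YB} and \eqref{three} give $\det q=\det\bar q=v^n$, up to a
relative correction of order $1/u_0$, which is the magnetic instanton
factor. The $D$ terms then imply
\begin{equation}
q=\bar q=v{\bf 1}
\end{equation}
up to a gauge transformation. This is the color-flavor locked condensate of
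Ref.~\cite{Talk}, now in a supersymmetric vacuum.

We can check the spectrum directly. The fields $\Sigma$ and $\xi$ pair with
the mesons they multiply. The flavors $q''$ get a mass from $p$. The flavors
$q'$ pair with the mesons $Q\bar Q'$ and $Q'\bar Q$ through $v$. After the
Higgs mechanism and the $T$ constraint, $n^2+1$ multiplets remain from
$q,\bar q,\chi,\bar\chi$. With $Y$ they make up $n^2+1+N_c^2$, the dimension
of the constraint surface in Eq.~\eqref{Weff}. The terms proportional to $S$
give masses to these fields and to $H$, apart from the pion multiplets.

Write $q=vU_L$ and $\bar q=vU_R$, absorbing the wave function factor into
$v$. (That factor depends only logarithmically on $\Lambda/v$.) Since
$h,s,w\ll v$, the gauge bosons and pions are described by
\begin{equation}
{\cal L}=-\frac14F^{(\omega)}_{\mu\nu}F^{(\omega)\mu\nu}
-\frac14F^{(\rho)a}_{\mu\nu}F^{(\rho)a\mu\nu}
+\frac{f_\pi^2}{2}\tr\left[|D_\mu U_L|^2+|D_\mu U_R|^2\right],
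\end{equation}
with
\begin{equation}
f_\pi^2=2v^2,\qquad m_\rho^2=g^2f_\pi^2,\qquad
m_\omega^2=\frac{2N_c^2}{n}e^2f_\pi^2,\qquad
\frac{8\pi^2}{g^2}\simeq(N-2n)\ln\frac\Lambda v .
\end{equation}
This is the hidden local symmetry Lagrangian with $a=1$. As in
Ref.~\cite{Kitano}, the $\omega$ is the $U(1)_{B'}$ gauge boson. The
coupling $g$ tends to zero with $v/\Lambda$, which establishes (b).

\section{Decoupling the regulator quarks}

Choose scales $\phi_0$ and $M$ with $\Lambda\ll\phi_0\ll M\ll M_*$, where
$\Lambda$ has its initial value. Take $h\ll\phi_0^2/M_*$, and then take $S$
small compared with all these scales. In this section $S$, $s$ and $h$ stay
fixed, and the couplings follow from Eq.~\eqref{param}.

{\it Step 1.} Lower $u$ from $u_0$ to zero at fixed $\Omega,p,\lambda,w$,
so that
\begin{equation}
y=\Lambda v\left(\frac{1+u_0}{1+u}\right)^{1/N_c}.
\end{equation}
For $n\geq4$, pass around $u_*$ on a small semicircle in the complex plane.
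At the end of this step $b=0$, and the baryon condensate has gone to zero
continuously. The group $U(1)_{B'}$ is Higgsed throughout by $\chi$.

{\it Step 2.} At $u=0$ define $\phi^2=\mu h/\lambda=S/(\lambda s)$, so that
$\Phi=\phi^2{\bf 1}$. Then
\begin{equation}
y=\frac Sm,\qquad \Omega=\frac{p^kS^\nu\phi^{2n}}{m^{N_c}} .
\end{equation}
First raise $m$ to $M$. Then raise $\sqrt p$ and $w$ to $M$, and lower
$\lambda$ until $\phi=\phi_0$. The scale $\Lambda$ first decreases and then
increases to a value given by
$(\Lambda/M)^{2N-n}=S^\nu\phi_0^{2n}/M^{3N_c-n}\ll1$. It therefore stays
below the cutoff.

In both steps $\Delta\ne0$, so no further field in $W_{\rm eff}$ becomes
massless. No other state is massless at the weakly coupled starting point.
By (III), such a state could become massless elsewhere only on a locus of
real codimension two, which an arbitrarily small displacement of the path
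avoids. The path is compact, so the gap above the pion multiplets has a
positive lower bound.

At the end of Step 2, the fields $P$ Higgs $SU(N)$ to $SU(N_c)$ at weak
coupling. The extra color components of the quarks pair with the $\xi$'s.
The flavors $Q'$ and the $U(1)_{B'}$ sector are heavy, and the residual
$\mathbb Z_{N_c}\subset U(1)_{B'}$ acts only on heavy fields. Below $M$ we
have $SU(N_c)$ with $n$ flavors, coupled to $\Sigma$ and $H$, with dynamical
scale
\begin{equation}
\Lambda_L^{3N_c-n}=\frac{\Omega\,m^{N_c}}{p^k}=S^\nu\phi_0^{2n}.
\end{equation}
Since $S\ll\phi_0^3$, we have $\Lambda_L\ll\phi_0$. The theory is now weakly
coupled in the electric variables.

\section{Breaking supersymmetry}

So far the pions have massless partners, and our vacuum is degenerate with
others. We remove both features by adding
\begin{align}
{\cal L}_{\rm br}&=\int d^4\theta\,(\theta^2+\bar\theta^2)
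\left[\epsilon_H\tr H^\dagger H
+\epsilon_Q\tr(Q^\dagger Q+\bar Q^\dagger\bar Q)\right]-\delta\,\U(H),\\
\U(H)&=\tr\left(\frac{H^\dagger H}{h^2}-{\bf 1}\right)^2
+\left|\frac{\det H}{h^n}-1\right|^2 .
\end{align}
Here $\U$ is a renormalized potential for the scalar component of $H$. It is
chirally invariant and vanishes exactly on the orbit $H\in h\,SU(n)$. It is
not a soft term, and we switch it off in the last step.

During Steps 1 and 2 we set $\epsilon_Q=0$. We take $\epsilon_H>0$
arbitrarily small, with $\delta=\delta_0\propto\epsilon_H^{3/2}$. The gap
then allows first-order perturbation theory. Moreover, $H$ interacts only
through $\mu$ and $\kappa$, which vanish with $S$. The operators $\U$ and
$\tr H^\dagger H$ therefore take their classical values up to arbitrarily
small corrections, even where the gauge theory is strongly coupled.

The $\epsilon_H$ term is a supersymmetry variation, so it shifts vacuum
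energies only at order $\epsilon_H^2$. The leading potential on the set of
all supersymmetric vacua is thus $\delta_0\,\U\ge0$. Its zeros have
$\det H=h^n$, and we showed that this value singles out our branch. On the
branch, $H=he^A$ with $\tr A=0$, and
\begin{equation}
\U=\tr(A+A^\dagger)^2+\dots,\qquad
\tr H^\dagger H=nh^2+\tfrac12h^2\,\tr(A+A^\dagger)^2+\dots
\end{equation}
The first expression gives the scalar partners of the pions a positive mass
squared. The second produces the fermion mass term contained in
$\int d^2\theta\,\frac12\epsilon_Hh^2\tr A^2$, which dominates any
contribution of order $\delta_0$. The unknown K\"ahler metric only rescales
these masses. This establishes (a) for Steps 1 and 2.

{\it Step 3.} We next remove $\kappa$. At weak electric coupling,
\begin{equation}
W=\nu\sigma+\tr\Sigma(\lambda\Phi-\mu H)+\gamma,\qquad
\sigma=\left(\frac{\Lambda_L^{3N_c-n}}{\det\Phi}\right)^{1/\nu},\qquad
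\gamma=\kappa\det H .
\end{equation}
Eliminating the auxiliary fields gives a sum of non-negative terms,
\begin{equation}
V=\sum_a\left|\frac{\partial W}{\partial\varphi_a}
+\epsilon_a\varphi_a^*\right|^2+V_D+\delta\,\U ,
\label{V}
\end{equation}
where $\varphi_a$ runs over $Q,\bar Q,H,\Sigma$, and $\epsilon_\Sigma=0$.

On the $D$-flat directions, $Q$ and $\bar Q$ can be brought to diagonal form
with common entries $\phi_i$. The squares vanish when $H$ and $\Sigma$ are
diagonal, with entries satisfying
\begin{equation}
\lambda\phi_i^2=\mu h_i,\qquad
\mu s_ih_i=\gamma+\epsilon_H|h_i|^2,\qquad
\lambda s_i\phi_i^2=\sigma-\epsilon_Q|\phi_i|^2 .
\label{zeros}
\end{equation}
Keep $\Lambda_L$, $\lambda$ and $\mu$ fixed. Move $(\epsilon_Q,\epsilon_H)$
along a straight line to $(S/\phi_0^2,\,0)$, and set
\begin{equation}
\kappa h^n=S-\epsilon_Q\phi_0^2-\epsilon_Hh^2,\qquad
\delta=\delta_0+\epsilon_Q^2\phi_0^2 .
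\end{equation}
At the junction with Step 2 this is a harmless shift of $\kappa$ of order
$\epsilon_H$. At the other end $\kappa=0$.

For the whole step, $\phi_i=\phi_0$ and $h_i=h$ solve Eq.~\eqref{zeros} with
$\sigma=S$, so $V=0$ there. This zero is unique up to symmetry. Indeed,
$\U=0$ fixes $H$, the $\Sigma$ and $H$ squares then fix $\Phi$ and $\Sigma$,
and $V_D=0$ fixes the squarks. The same chain applies to the linearized
conditions, so all scalars except the pions are massive.

For the fermions, the directions not eaten by the gauge multiplets are
$Q=\bar Q=\phi_0({\bf 1}+\alpha)$ in the $n\times n$ block,
$H=h({\bf 1}+\eta)$, and $\Sigma$. The fluctuation of $\Sigma$ pairs with
$2\alpha-\eta$. Setting $\eta=2\alpha$, the quadratic part of $W$ is
\begin{align}
W_2&=\sigma\,\tr\alpha^2+\frac{2\sigma}{\nu}(\tr\alpha)^2
+(\gamma+\epsilon_Hh^2)\,\tr\alpha^2
+2\gamma\left[(\tr\alpha)^2-\tr\alpha^2\right]\nonumber\\
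&=(\epsilon_Q\phi_0^2+2\epsilon_Hh^2)\,\tr\alpha^2
+2\left(\frac S\nu+\gamma\right)(\tr\alpha)^2 .
\label{W2}
\end{align}
Both coefficients are positive, so no fermion is massless. For $\nu\ge2$,
the unbroken $SU(\nu)$ sector has a gap of order $S^{1/3}\gg\epsilon_Q$.

Corrections to the K\"ahler potential are suppressed by the gauge coupling
at $\phi_0$, by $\phi_0/M$ and by $\Lambda_L/\phi_0$. They deform the
squares slightly and add terms that are small compared with $\delta$. The
minimum therefore remains non-degenerate and lowest. The strongly coupled
region of small squark fields does not compete with it. There, either $\U$
or the $H$ square is large, or else the quark mass $\lambda\Sigma$ is at
most of order $S/\phi_0^2$. In the latter case the uncancelled
non-perturbative $F$ terms cost much more than $S^2/\phi_0^2$.

{\it Step 4.} With $\kappa=\epsilon_H=0$, we lower $\delta$ to zero. Even
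without $\U$, Eq.~\eqref{zeros} now requires
\begin{equation}
\Sigma=0,\qquad H=\lambda\Phi/\mu,\qquad
\sigma=\epsilon_Q|\phi_i|^2\quad\mbox{for all }i .
\end{equation}
All $|\phi_i|$ are equal and $\sigma>0$. The definition of $\sigma$ then
fixes $\det\Phi=\phi_0^{2n}$, so the zero is again unique up to symmetry.

Writing $\phi_i=\phi_0e^{z_i}$, the linearized condition is
${\rm Re}\,z_i=-\nu^{-1}\sum_jz_j$. Its only solutions are imaginary and
traceless, and these are the pions. The fermion masses are still given by
Eq.~\eqref{W2}. At large squark fields, cancelling the $\epsilon_Q$ term
against $\lambda\Sigma$ costs an energy
$\epsilon_Q^2\phi_0^4/h^2\gg\epsilon_Q^2M_*^2$, so no lower minimum appears
there.

These statements remain true as $\mu$ increases. We raise it to $M$, which
decouples $\Sigma$ and $H$. No non-renormalizable coupling is left, and we
can send $M$ and $M_*$ to infinity at fixed $\Lambda_L$. Rescaling the
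quarks by $1+\epsilon_Q\theta^2$ turns the remaining term of
${\cal L}_{\rm br}$ into a squark mass squared $\epsilon_Q^2$ and, through
the anomaly, a gaugino mass. This completes the derivation of (a) and (c).

The end point belongs to the family studied in Ref.~\cite{ASPY}. It is also
connected to the vacuum of Ref.~\cite{Murayama}. For general small soft
terms,
\begin{equation}
V=2|\sigma|^2\sum_i|\phi_i|^{-2}+2\tilde m^2\sum_i|\phi_i|^2
-2{\cal A}\,{\rm Re}\,\sigma ,\qquad \tilde m^2\ge0,\quad {\cal A}>0 .
\end{equation}
Our point has $(\tilde m,{\cal A})=(\epsilon_Q,2n\epsilon_Q)$, and anomaly
mediation has $(0,(3N_c-n)m_{3/2})$. At fixed $|\det\Phi|$, the minimum has
$\sigma>0$ and, by strict convexity in $\ln|\phi_i|$, equal values
$|\phi_i|^2=x$. With $r=\sigma/x$,
\begin{equation}
x\frac{dV}{dx}=\frac{2n\sigma}{\nu}
\left[{\cal A}+\frac{\nu\tilde m^2}{r}-(N_c+n)\,r\right].
\end{equation}
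The bracket increases strictly with $x$ and has one simple zero. The whole
family thus has a unique non-degenerate minimum. The fermion masses follow
from the first two terms in the first line of Eq.~\eqref{W2}, and they never
vanish.

\section{Fate of the meson vortex}

In Refs.~\cite{Talk,KNY} the vortex with
$q\sim v\,{\rm diag}(e^{i\vartheta},1,\dots,1)$ was proposed as the
confining string. Its stability was recognized as a difficulty for this
interpretation~\cite{Kitano,KNY}. We can now see what becomes of it.

The operator $\det q$ has charge $N_c$ and winds once, so the vortex carries
$U(1)_{B'}$ flux $2\pi/N_c$. This flux is conserved along the entire path. A
static quark is not a source of it, so the vortex cannot end on one. After
Step 2, the string carrying this flux is the abelian vortex of $\chi$. Its
tension is of order $w^2$, and it decouples with the regulators.

In this realization, therefore, the vortex does not turn into the QCD
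string. The Cornell fit of Ref.~\cite{KNY} uses external Dirac monopoles in
a phenomenological model. Our argument does not affect that computation, but
it shows that the identification of those monopoles with quarks does not
follow from this construction.

\section{Conclusions}

For all $2\le N_f<N_c$, a weakly coupled theory of magnetic $\rho$ mesons
lies in the same phase as softly broken supersymmetric QCD with $N_f$
flavors. Chiral symmetry is exact along the connecting path, and the state
we follow is always the ground state. The source for the regulator baryon is
essential, since without it the two regimes are separated by a phase
transition. The $SU(N_f)_V$ current creates magnetic gauge bosons at one end
and Higgsed gluons at the other. The pictures of Refs.~\cite{Talk} and
\cite{KMN} are thus two limits of one phase.

The result concerns the phase and does not predict hadron masses. At the
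magnetic end, for example, some scalars and fermions are much lighter than
the $\rho$. Nor have we shown that the soft masses can be raised above
$\Lambda_L$ without a transition. Evidence for this is given in
Ref.~\cite{KMN}, and reasons for caution in Ref.~\cite{DY}. That question,
which involves neither duality nor regulators, is now the only missing step
between the magnetic theory and QCD.

\end{document}
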